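\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathsf{dist}^{\mathsf{mono}}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\title{Monotonicity Testing of Lipschitz Functions\\ with Logarithmically Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

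\begin{document}
\maketitle

\begin{abstract}
We determine how the cost of testing monotonicity of an $M$-Lipschitz function
$f:[0,1]^d\to\R$ in $L^2$ distance grows with the dimension. Ferreira Pinto Jr.\ (2024) gave a
tester with $\widetilde O(\sqrt d\,M^2/\eps^2)$ queries and left open the question of lower bounds
for general testers. We show that the true dependence on $d$ is logarithmic.

Let $K=(M/\eps)^2\log d$. We give an adaptive one-sided tester with $O(K)$ queries and a
nonadaptive two-sided tester with $O(K\log K)$ queries. Both use only values of $f$, and both are
optimal up to constant factors when $\eps/M$ lies between $d^{-1/200}$ and a small constant. For
testers that are both nonadaptive and one-sided, the dependence on $d$ is exactly $\sqrt d$. We
also show that the best constant in the underlying directed Poincar\'e inequality is $1/\pi^2$.
\end{abstract}

\setcounter{tocdepth}{2}
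\tableofcontents

\section{Introduction}

A monotonicity tester \cite{GGLRS00} queries a function on a partially ordered set and must tell
monotone functions from those that are $\eps$-far from monotone. For Boolean functions on
$\{0,1\}^d$, Khot, Minzer and Safra \cite{KMS18} used a directed isoperimetric inequality to do
this with $\widetilde O(\sqrt d/\eps^2)$ queries. The exponent of $d$ cannot be lowered, even by
adaptive testers \cite{CCCPS25}.

Ferreira Pinto Jr.\ \cite{Fer23,Fer24} developed a parallel theory for $M$-Lipschitz functions
$f:[0,1]^d\to\R$. Write $\dist_p(f)$ for the $L^p$ distance from $f$ to the monotone functions,
and $\nabla^-f=\min\{\nabla f,0\}$. The two main results of \cite{Fer24} are the directed
Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\dist_2(f)^2\le C\,\E|\nabla^-f|^2
\end{equation}
and a nonadaptive, one-sided $L^2$ tester that makes $O(\sqrt d\log d\cdot M^2/\eps^2)$ directional
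derivative queries. That paper shows that $\sqrt d$ is necessary for a restricted class of
algorithms, the derivative-pair testers. To our knowledge, no better tester was known, and no lower
bound growing with $d$ was known for general testers.

Our main result reduces the dependence on the dimension exponentially. Throughout, put
\[
K:=\frac{M^2}{\eps^2}\,(1+\ln d).
\]

\begin{theorem}[Upper bounds]\label{thm:upper}
Let $d\ge1$ and $0<\eps\le M/2$. There are $L^2$ monotonicity testers for $M$-Lipschitz functions
$f:[0,1]^d\to\R$ of the following kinds:
\begin{enumerate}
\item[(a)] adaptive, with one-sided error and $O(K)$ queries;
\item[(b)] nonadaptive, with two-sided error and $O(K\log K)$ queries;
\item[(c)] nonadaptive, with one-sided error and $O(\sqrt d\,M^2/\eps^2)$ queries.
\end{enumerate}
Each can be implemented with value queries alone, or with directional derivative queries alone.
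\end{theorem}

The first two bounds are optimal up to constant factors.

\begin{theorem}[Matching lower bounds]\label{thm:lower}
Let $d$ be sufficiently large and $d^{-1/200}\le\eps/M\le2^{-12}$. For every $p\ge1$, every $L^p$
monotonicity tester for $M$-Lipschitz functions makes $\Omega(K)$ queries, and every nonadaptive
one makes $\Omega(K\log K)$ queries. This holds with two-sided error and both types of query, even
when the input is promised to be linear.
\end{theorem}

Thus, for small constant $\eps/M$ and any $p\in[1,2]$, the query complexity is $\Theta(\log d)$
with adaptivity and $\Theta(\log d\log\log d)$ without it. Testers (a) and (b) each give up one of
the two features of the tester of \cite{Fer24}. The next theorem shows that this is unavoidable,
and it also covers much smaller $\eps$.

\begin{theorem}\label{thm:cells}
Let $d\ge200$ and $2^{-d/4}\le\eps/M\le2^{-11}$, and put $K':=(M/\eps)^2/\log^3(M/\eps)$. Every
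$L^2$ monotonicity tester for $M$-Lipschitz functions makes $\Omega(K')$ queries, and every
nonadaptive one-sided one makes $\Omega(\sqrt d\,K')$ queries.
\end{theorem}

Our testers rest on \eqref{eq:poincare}. We include a short proof of it, adapted from the work of
Fei and Ferreira Pinto Jr.\ \cite{FF25} on the hypercube, which gives the best constant.

\begin{theorem}[Sharp directed Poincar\'e inequality]\label{thm:poincare}
For all $f\in H^1((0,1)^d)$ we have $\dist_2(f)^2\le\pi^{-2}\,\E|\nabla^-f|^2$. Equality holds for
$f(x)=\cos(\pi x_1)$.
\end{theorem}

\subsection{The testing model}

We work in the model of \cite{Fer23,Fer24}, a form of the $L^p$ testing of \cite{BRY14}. Lipschitz
constants refer to the Euclidean metric. A \emph{value query} at $x\in[0,1]^d$ returns the real
number $f(x)$. A \emph{directional derivative query} at $x$ in direction $v\in\R^d$ returns
$v\cdot\nabla f(x)$ when $f$ is differentiable at $x$, which is the case almost everywhere.

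\begin{definition}
An \emph{$L^p$ monotonicity tester} is a randomized algorithm that is given $d$, $M$, $\eps$ and
query access to an $M$-Lipschitz $f:[0,1]^d\to\R$. With probability at least $2/3$, it must accept
when $f$ is monotone and reject when $\dist_p(f)\ge\eps$. It is \emph{one-sided} if each monotone
$f$ is accepted with probability $1$, and \emph{nonadaptive} if its queries do not depend on earlier
answers.
\end{definition}

Since $\dist_p(f)$ is nondecreasing in $p$, an $L^q$ tester is also an $L^p$ tester for $p\le q$.

\subsection{Proof overview}

Take $M=1$ for this overview.

\paragraph{Sampling from the gradient.}
If $f$ is $\eps$-far from monotone, then by \eqref{eq:poincare} the gradient $u$ at a random point
has a negative part of mean square $\Omega(\eps^2)$. A directional derivative is a linear
measurement of $u$. The tester of \cite{Fer24} looks at the sign of a measurement with nonnegative
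coefficients, so it competes with the $\ell^1$ norm of the positive entries, which can be
$\sqrt d$. We use coefficients of both signs, so that these entries cancel.

Multiply the entries of $u$ by independent weights with tail $\lambda/t^2$. Some negative entry
then falls below $-1$ with probability about $\lambda\eps^2$, while the entries that stay small have
total square about $\lambda\log d$. For $\lambda\approx1/\log d$ the large entry dominates a randomly
signed sum, and $O(\log d)$ such sums identify it. An adaptive tester abandons fruitless weights
after $O(1)$ queries on average. A nonadaptive tester instead lowers $\lambda$ by a factor $\log K$
to rule out false alarms.

\paragraph{Hiding the violations among many scales.}
For Theorem~\ref{thm:lower} we take a linear function whose coefficient vector is dense noise plus
sparse jumps at $\Theta(\log d)$ scales. At each scale, the jumps in the monotone and far cases have
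the same first two moments. If the noise is Gaussian, an algorithm that measures coordinate $j$ with
precision $V_j$ gains mainly from the scales near $V_j^{-1/2}$. Smaller jumps are masked by the
matching moments, and larger ones are too rare. Since $m$ measurements have total precision $m$,
the advantage is $O(m\eps^2/\log d)$.

The main difficulty is that Gaussian noise is not nonnegative, and shifting it until it is would
cost the whole factor $\log d$. We therefore use bounded noise, and prove that an adaptive
algorithm facing bounded noise can be simulated by one facing Gaussian noise
(Lemma~\ref{lem:sim}).

\subsection{Discussion and open questions}

\paragraph{Comparison with \cite{Fer23,Fer24}.}
Theorem~\ref{thm:upper}(c) removes the factor $\log d$ from the tester of \cite{Fer24}, using the
same test with a different distribution of directions. That paper needs bounded second derivatives
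in order to use value queries, and Theorem~\ref{thm:upper} needs no such assumption. The earlier
lower bounds are $\Omega(\sqrt d\,M/\eps)$ for derivative-pair testers \cite{Fer24}, a bound linear
in $d$ for testers that query only partial derivatives, and $\Omega((M/\eps)^{d/(d+1)})$ for general
testers in fixed dimension \cite{Fer23}. The last of these hides the violations in a small region,
as does our proof of Theorem~\ref{thm:cells}.

\paragraph{Relation to linear sketching.}
Our weights are those of precision sampling and $L_p$ sampling \cite{AKO11,JST11}. The random signs
come from CountSketch \cite{CCF04}, early stopping is familiar from sequential sparse recovery
\cite{MN14}, and skewed projections as in tester (b) appear in \cite{Li09}. Gaussian noise is a
standard tool for lower bounds on adaptive measurements \cite{ACD13,PW13}, and a truncated $\chi^2$
computation gains a logarithm against nonadaptive sketches in \cite{ANPW13}. Needell, Swartworth and
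Woodruff \cite{NSW22} found a related gap between one-sided and two-sided testing of positive
semidefiniteness. There a far instance has a single large negative eigenvalue, and the two-sided
complexity in Frobenius norm does not depend on the dimension. Here the negative mass can be spread
over many scales, which is the source of the factor $\log d$.

\paragraph{What remains open.}
We have not optimized the exponent $1/200$. For $2^{-d/4}\le\eps/M<d^{-1/200}$ we have
$\log d=O(\log(M/\eps))$, so Theorem~\ref{thm:cells} shows that (a) and (b) are optimal up to a power
of $\log(M/\eps)$. The same is true of (c) throughout the range of that theorem. We do not determine
these powers, and we claim no optimality for $\eps/M<2^{-d/4}$.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects notation and standard facts.
Sections~\ref{sec:upper}, \ref{sec:lower}, \ref{sec:cells} and~\ref{sec:poincare} prove
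Theorems~\ref{thm:upper}, \ref{thm:lower}, \ref{thm:cells} and~\ref{thm:poincare}, respectively.

\section{Preliminaries}\label{sec:prelim}

Dividing $f$ and $\eps$ by $M$, we assume from now on that $M=1$. Put $\ell:=1+\ln d$, so that
$K=\ell/\eps^2$. For a vector $u$ we write $|u|$ for its Euclidean norm, $u^-$ for the vector with
entries $\max\{-u_i,0\}$, and $u^S$ for $u$ with its entries outside $S$ set to zero. The standard
basis vectors are $e_i$ and the all-ones vector is $\one$. The letter $C$ denotes a universal
constant that may change from line to line. We use four standard facts.

\begin{fact}[Rotation invariance]\label{fact:gauss}
Let $g$ be a standard Gaussian vector. Let $v_1,v_2,\dots$ be orthonormal, with $v_t$ determined by
$v_1\cdot g,\dots,v_{t-1}\cdot g$ and by randomness independent of $g$. Given that randomness, the
numbers $v_t\cdot g$ are independent standard Gaussians.
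\end{fact}

\begin{fact}[Burkholder--Davis--Gundy; see \cite{BY82,CK91} for the constant]\label{fact:bdg}
A continuous martingale $X$ with $X_0=0$ satisfies
$\E|X_T|^k\le(C\sqrt k)^k\,\E\langle X\rangle_T^{k/2}$ for all $k\ge2$.
\end{fact}

\begin{fact}[Harris]\label{fact:harris}
If $g,\psi$ are monotone on $[0,1]^d$, with $g$ integrable and $\psi$ bounded, then
$\E[g\psi]\ge\E g\cdot\E\psi$.
\end{fact}

\begin{fact}[Auerbach]\label{fact:auerbach}
Every finite-dimensional normed space has a basis of unit vectors in which each coordinate of each
vector $\phi$ is at most $\|\phi\|$ in absolute value.
\end{fact}

\section{Algorithms and upper bounds}\label{sec:upper}

\subsection{Measuring the gradient with value queries}

Extend $f$ to $\R^d$ by composing it with the coordinatewise projection onto the cube. The extension
is $1$-Lipschitz, it is monotone if $f$ is, and each of its values costs one query. Let $\varrho$ be
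a smooth probability density supported in the unit ball, and put
$f_h(x):=\int f(x-hy)\varrho(y)\,dy$. Then $f_h$ is smooth and $1$-Lipschitz, it is monotone if $f$
is, and $|f_h-f|\le h$. A \emph{probe} at $(x,v)$ uses two value queries to compute
\[
Q(x,v):=\frac{f(x+hv)-f(x)}{h}.
\]
If $f$ is monotone and $v\succeq0$, then $Q(x,v)\ge0$.

Each of our testers can draw in advance a list, of fixed length, of all the pairs $(x,v)$ that it
might probe. In each pair, $x$ is uniform on the cube and independent of $v$. Put
$\delta:=\eps/(4\sqrt d)\le1/8$, and call a run \emph{accurate} if
$|Q(x,v)-v\cdot\nabla f_h(x)|\le\delta$ for every pair on the list. The next lemma is a simple form
of quantitative differentiation \cite{Dor85}.

\begin{lemma}\label{lem:value}
For any such random list there is a random step size $h\in(0,\eps/2]$, independent of the list, such
that for every $1$-Lipschitz $f$ the run is accurate with probability at least $0.98$.
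\end{lemma}
\begin{proof}
Choose $R\ge1$ so that, with probability at least $0.99$, all listed directions have norm at most
$R$. In this proof $C'$ denotes constants depending only on $d$ and $R$. Let $g$ be the product of
$f-f(0)$ with a fixed smooth, compactly supported function that equals $1$ on $[-2R,1+2R]^d$. Then
$\|\nabla g\|_{L^2(\R^d)}\le C'$.

Let $|v|\le R$ and $h\le1$. On the cube, the error $Q(x,v)-v\cdot\nabla f_h(x)$ is unchanged if $f$
is replaced by $g$. For $g$, the Fourier transform of the error is
$h^{-1}\mu(h\omega)\hat g(\omega)$, where
\[
\mu(\zeta):=e^{i\zeta\cdot v}-1-i(\zeta\cdot v)\hat\varrho(\zeta).
\]
Since $\hat\varrho$ is a Schwartz function with $\hat\varrho(0)=1$, we have
$|\mu(\zeta)|\le C'\min\{|\zeta|^2,1\}$. Summing two geometric series over
$h\in\{1,\frac12,\frac14,\dots\}$ gives $\sum_hh^{-2}|\mu(h\omega)|^2\le C'|\omega|^2$. By
Plancherel's theorem,
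\[
\sum_h\int_{[0,1]^d}|Q(x,v)-v\cdot\nabla f_h(x)|^2\,dx\le C'.
\]
Let $h$ be uniform among $J$ powers of two below $\eps/2$. By Markov's inequality, a given pair on
the list has $|v|\le R$ and error above $\delta$ with probability at most $C'/(J\delta^2)$. Take $J$
large enough that the sum of these probabilities is at most $0.01$.
\end{proof}

With directional derivative queries we simply take $Q(x,v)=v\cdot\nabla f(x)$ and $f_h=f$, and
almost every run is accurate.

The testers consist of independent trials. In analyzing them we fix $h$ and write
$u:=\nabla f_h(x)$, where $x$ is the point of the trial, so that $|u|\le1$. The events whose
probabilities we estimate depend only on $u$ and on the tester's random choices. Accuracy is used
only to deduce what the tester does on these events, so it adds at most $0.02$ to the error
probability.

Call $i$ \emph{violating} if $u_i<-2\delta$, and let $\beta(u)$ be the sum of $u_i^2$ over violating
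$i$. If $\dist_2(f)\ge\eps$, then $\dist_2(f_h)\ge\eps/2$, and Theorem~\ref{thm:poincare} gives
\begin{equation}\label{eq:beta}
\E\beta(u)\ge\E|u^-|^2-4d\delta^2\ge(\pi^2-1)\eps^2/4\ge2\eps^2 .
\end{equation}

\subsection{Heavy-tailed weights}

\begin{definition}
For $\lambda\in(0,1)$, a \emph{$\lambda$-weight vector} $Z\in\R^d$ has independent entries with
$\Prob[Z_i=0]=1-\lambda$ and $\Prob[Z_i\ge t]=\lambda/t^2$ for $t\ge1$. In particular
$\E Z_i=2\lambda$.
\end{definition}

\begin{lemma}\label{lem:weights}
Let $|u|\le1$ and $w_i:=u_iZ_i$, and let $\bar w_i$ be the point of $[-1,1]$ nearest to $w_i$. Then
\[
\Prob[|w_i|\ge1]=\E|w_i-\bar w_i|=\lambda u_i^2,\qquad
\sum_i\E\bar w_i^2\le\lambda\ell,\qquad\sum_i\E\bar w_i^4\le2\lambda.
\]
\end{lemma}
\begin{proof}
For $t>0$ we have $\Prob[|w_i|\ge t]=\lambda\min\{1,u_i^2/t^2\}$. Integrating this gives the first
claim, the bound $\E\bar w_i^4\le2\lambda u_i^2$, and the identity
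$\E\bar w_i^2=\lambda\varphi(u_i^2)$ with $\varphi(t):=t(1+\ln(1/t))$. The function $\varphi$ is
concave and increasing on $[0,1]$, so $\sum_i\varphi(u_i^2)\le d\,\varphi(1/d)=\ell$.
\end{proof}

\subsection{The adaptive tester}

Set $c:=2^{-29}$, $\lambda:=c/\ell$ and $T:=\lceil16\ell\rceil$. The tester runs
$N:=\lceil9/(\lambda\eps^2)\rceil=O(K)$ independent copies of Algorithm~\ref{alg:trial}, and accepts
if none of them rejects. It also halts and accepts once it has made more than $20C_0N$ probes, where
$C_0$ is a universal constant fixed below.

\begin{algorithm}[ht]
\caption{One trial of the adaptive tester}\label{alg:trial}
\begin{algorithmic}
\State Draw $x\in[0,1]^d$ and $\sigma^1,\dots,\sigma^T\in\{\pm1\}^d$ uniformly, and a
$\lambda$-weight vector $Z$.
\For{$t=1,\dots,T$}
\State Let $y_t:=Q\big(x,(\sigma^t_iZ_i)_{i\in[d]}\big)$. Call step $t$ \emph{loud} if
$|y_t|\ge1/2$.
\State End the trial if fewer than $t/2$ of the first $t$ steps are loud.
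\EndFor
\State Choose $j\in[d]$ maximizing the score $\#\{t:\sigma_j^ty_t<0\}$.
\State \textbf{Reject} if $Q(x,e_j)<0$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
The tester rejects only when $Q(x,e_j)<0$, so it never rejects a monotone function. In an accurate
run, $|y_t-\sigma^t\cdot w|\le1/4$ for all $t$. By Chebyshev's inequality, a uniform sign vector
$\sigma$ satisfies
\begin{equation}\label{eq:quiet}
\Prob[|\sigma\cdot w'|\ge1/4]\le q:=2^{-24}\qquad\text{whenever }|w'|^2\le2c.
\end{equation}

\emph{Cost of a trial.} Fix $x$. By Lemma~\ref{lem:weights}, $|\bar w|^2$ has mean at most $c$ and
variance at most $2\lambda$. It therefore exceeds $2c$ with probability at most $2/(c\ell)$, and in
that case we bound the number of probes by $T+1$.

Otherwise $w=\bar w$ and \eqref{eq:quiet} applies to $w$. In an accurate run, a loud step $r$ has
$|\sigma^r\cdot w|\ge1/4$. So the number of probes is at most one plus the number of $t$ such that
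this inequality holds for at least $t/2$ of the indices $r\le t$. This bound has expectation at most
$1+\sum_{t\ge1}2^tq^{t/2}\le2$.

In an accurate run, the cost of a trial is thus bounded by a random variable of mean at most
$2+2(T+1)/(c\ell)\le C_0$, for a universal $C_0$. The sum of these variables over all trials exceeds
$20C_0N$ with probability at most $0.05$.

\emph{Success of a trial.} For violating $i$, let $E_i$ be the event that $w_i\le-1$ and
$\sum_{j\ne i}\bar w_j^2\le2c$. On $E_i$ we have $|w_j|<1$ for all $j\ne i$, so these events are
disjoint. By independence and Markov's inequality, $\Prob[E_i]\ge\lambda u_i^2/2$.

Fix $Z$ for which $E_i$ holds. Call step $t$ \emph{bad} if $|\sum_{j\ne i}\sigma^t_jw_j|\ge1/4$. By
\eqref{eq:quiet}, except with probability $\sum_{t\ge1}2^tq^{t/8}=1/3$, at most $t/8$ of the first
$t$ steps are bad for every $t$. By Hoeffding's inequality, except with probability
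$de^{-T/8}\le1/3$, each $j\ne i$ has $\sigma_j^t=\sigma_i^t$ for fewer than $3T/4$ values of $t$.

Suppose that both statements hold and that the run is accurate. Every step that is not bad has
$\sigma_i^ty_t\le-1/2$. Hence the trial is not ended early, and $i$ has score at least $7T/8$. Any
other $j$ scores only at bad steps and at steps with $\sigma_j^t=\sigma_i^t$, so its score is below
$7T/8$. The trial therefore chooses $i$, and it rejects because $Q(x,e_i)\le u_i+\delta<0$.

This favourable event has probability at least $\lambda\beta(u)/6$ given $x$. If
$\dist_2(f)\ge\eps$, then by \eqref{eq:beta} its probability is at least $\lambda\eps^2/3$. The
tester therefore accepts with probability at most $e^{-3}+0.05+0.02<1/3$.
\end{proof}

\subsection{The nonadaptive testers}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Note that $K\ge4$. Set $\lambda:=1/(2^{11}\ell\ln K)$ and
$N:=\lceil3/(\lambda\eps^2)\rceil\le2^{13}K\ln K$. In each of $N$ trials, draw a uniform $x$ and a
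$\lambda$-weight vector $Z$, and reject if
\[
Q(x,Z-2\lambda\one)\le-1/2.
\]
Fix $x$. In an accurate run the probe is within $1/4$ of $Y:=\sum_i(w_i-\E w_i)$.

Suppose that $f$ is monotone. Then $w_i\ge\bar w_i\ge0$, and Lemma~\ref{lem:weights} gives
$Y\ge\bar Y-\lambda$, where $\bar Y:=\sum_i(\bar w_i-\E\bar w_i)$. Since $e^{-t}\le1-t+t^2/2$ for
$t\ge0$, we have $\E e^{-\theta\bar Y}\le e^{\theta^2\lambda\ell/2}$ for all $\theta\ge0$. Hence
\[
\Prob[Y\le-1/4]\le\Prob[\bar Y\le-1/8]\le e^{-1/(128\lambda\ell)}=K^{-16}.
\]
The tester rejects with probability at most $NK^{-16}+0.02<1/3$.

Now suppose that $\dist_2(f)\ge\eps$. For violating $i$, let $E_i$ be the event that $w_i\le-1$, that
$|w_j|<1$ for all $j\ne i$, and that $\sum_{j\ne i}(\bar w_j-\E\bar w_j)\le1/8$. These events are
disjoint. By Lemma~\ref{lem:weights} and Chebyshev's inequality,
\[
\Prob[E_i]\ge\lambda u_i^2(1-\lambda-64\lambda\ell)\ge\lambda u_i^2/2.
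\]
On $E_i$ we have $Y\le(-1+2\lambda)+1/8+\lambda\le-3/4$, so an accurate run rejects. By
\eqref{eq:beta}, some $E_i$ occurs in a given trial with probability at least $\lambda\eps^2$. The
tester accepts with probability at most $e^{-3}+0.02$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(c)]
In each of $\lceil24\sqrt d/\eps^2\rceil$ trials, draw $x$ and $\tau\in(0,1)$ uniformly. Draw
$v\in\{0,1\}^d$ with independent entries of mean $\tau/(4\sqrt d)$, and reject if $Q(x,v)<0$. A
monotone function is never rejected.

For violating $i$, let $E_i$ be the event that $\tau\le|u_i|$, $v_i=1$ and
$\sum_{j\ne i}|u_j|v_j<\tau/2$. These events are disjoint. On $E_i$ we have
$u\cdot v<u_i/2<-\delta$, so an accurate run rejects. Since $\|u\|_1\le\sqrt d$, Markov's inequality
shows that the third condition has probability at least $1/2$ given $\tau$. Hence
\[
\Prob[E_i]\ge\int_0^{|u_i|}\frac{\tau}{8\sqrt d}\,d\tau=\frac{u_i^2}{16\sqrt d}.
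\]
If $\dist_2(f)\ge\eps$, then by \eqref{eq:beta} some $E_i$ occurs in a given trial with probability
at least $\eps^2/(8\sqrt d)$. The tester accepts with probability at most $e^{-3}+0.02$.
\end{proof}

\section{Lower bounds from linear functions}\label{sec:lower}

In this section $d^{-1/200}\le\eps\le2^{-12}$, and $o(1)$ denotes a quantity that tends to zero as
$d\to\infty$, uniformly in $\eps$ and in the algorithm. It suffices to treat $p=1$. For a linear
function, a query of either type is an exact linear measurement of the coefficient vector.

\subsection{Gaussian experiments}

\begin{definition}
A \emph{Gaussian experiment} is a randomized algorithm that makes a bounded number of observations
of a hidden vector $x\in\R^d$ and then accepts or rejects. At step $t$ it adaptively chooses
$w_t\in\R^d$ and observes $w_t\cdot x+z_t$, where $z_t$ is a fresh standard Gaussian. Its
\emph{precision} at coordinate $j$ is the random variable $V_j:=\sum_tw_{t,j}^2$. We write $\E_x$
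and $\Prob_x$ when the hidden vector is $x$.
\end{definition}

The next lemma is the basis of all our comparisons. Its error term is computed at the unshifted
point $x$, which will allow us to sum it over $j$.

\begin{lemma}\label{lem:taylor}
Let $G(x)$ be the acceptance probability of a Gaussian experiment. For all $x\in\R^d$, $j\in[d]$ and
$\rho>0$ there is a polynomial $P$ of degree at most $2$ such that
\[
|G(x+ae_j)-P(a)|\le C\,\E_x\big[\min\{1,\rho^2V_j\}^{3/2}\big]\qquad\text{for all }|a|\le\rho.
\]
\end{lemma}
\begin{proof}
Let $\Delta$ be the expectation on the right. Stop the experiment just before the first observation
that would make $\rho^2\sum_tw_{t,j}^2$ exceed $1$. Let $S$ be the event that it is stopped, and let
$S'$ be the event that it accepts without being stopped. Put $B:=\rho\sum_tw_{t,j}z_t$ and
$U:=\rho^2\sum_tw_{t,j}^2$, summing over the observations actually made. Then $U\le1$,
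$\E_xU^{3/2}\le\Delta$ and $\Prob_x[S]\le\Delta$.

Realize the $z_t$ as increments of a Brownian motion. Then $B$ is the final value of a continuous
martingale with quadratic variation $U$. By Fact~\ref{fact:bdg} and $U\le1$,
\begin{equation}\label{eq:bdg}
\E_x\big[|B|^3e^{|B|}\big]\le\sum_{k\ge3}\frac{(C\sqrt k)^k}{(k-3)!}\,\E_xU^{3/2}\le C\Delta.
\end{equation}

The stopped transcript, including the internal randomness, determines $S$ and $S'$. For
$|\theta|\le1$, its law under $x+\theta\rho e_j$ has density
$\Lambda_\theta:=e^{\theta B-\theta^2U/2}$ with respect to its law under $x$. Since
$\Lambda_\theta\le e+|B|^3e^{|B|}$, we obtain from \eqref{eq:bdg} that
\[
0\le G(x+\theta\rho e_j)-\E_x[\Lambda_\theta1_{S'}]\le\E_x[\Lambda_\theta1_S]\le C\Delta.
\]
Moreover,
\[
|\partial_\theta^3\Lambda_\theta|=\big|(B-\theta U)^3-3U(B-\theta U)\big|\Lambda_\theta
\le C\big(U^{3/2}+|B|^3e^{|B|}\big).
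\]
Hence, on $[-1,1]$, the function $\theta\mapsto\E_x[\Lambda_\theta1_{S'}]$ is within $C\Delta$ of
its second-order Taylor polynomial at $0$.
\end{proof}

\subsection{The hard distributions}

Put $b:=d^{1/6}$, and define the set of scales and the jump rate by
\[
\cA:=\{2^kb:k=0,1,\dots,\lfloor\log_2b\rfloor-1\},\qquad\lambda:=2^{14}\eps^2/|\cA|.
\]
Thus $\cA\subset[b,d^{1/3}]$, $1/\lambda=\Theta(K)$ and $\lambda=o(1)$. Let $\theta\in[0,1]$. For
each pair $(j,a)\in[d]\times\cA$, take an independent Poisson process on $\R$ with intensity
\[
\frac{\lambda}{a^2}\Big[(1-\theta)(\delta_{2a}+3\delta_0)+\theta(3\delta_a+\delta_{-a})\Big],
\]
where $\delta_t$ is the point mass at $t$. We call its points \emph{jumps}, and let $s^\theta_j$ be
the sum of all jumps at coordinate $j$. Then $s^\theta\in(b\Z)^d$, and the expected number of jumps
at a coordinate is at most $6\lambda/b^2$. The measures $\delta_{2a}+3\delta_0$ and
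$3\delta_a+\delta_{-a}$ both have mass $4$, first moment $2a$ and second moment $4a^2$.

Let $\xi\in\{\pm1\}^d$ be uniform and let $g\in\R^d$ be standard Gaussian, independent of each other
and of the jumps. Define
\[
u^\theta:=2\cdot\one+\xi+g/\ell+s^\theta,\qquad f^\theta(x):=\frac{u^\theta\cdot x}{5\sqrt d}.
\]

\begin{lemma}\label{lem:hard}
For each $\theta\in\{0,1\}$, with probability at least $0.995-o(1)$ we have $|s^\theta|\le\sqrt d$,
the function $f^\theta$ is $1$-Lipschitz, and $f^\theta$ is monotone if $\theta=0$ and satisfies
$\dist_1(f^\theta)\ge\eps$ if $\theta=1$.
\end{lemma}
\begin{proof}
With probability $1-o(1)$ we have $\|g\|_\infty\le\ell$, so that all entries of $u^\theta-s^\theta$
lie in $[0,4]$. Also
\[
\E(s_j^\theta)^2\le4\lambda|\cA|+(4\lambda/b)^2\le5\lambda|\cA|<0.005,
\]
so $|s^\theta|\le\sqrt d$ with probability at least $0.995$. On these events
$|u^\theta|\le5\sqrt d$, and $u^\theta\succeq0$ if $\theta=0$.

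Let $\theta=1$. Put $Y_j:=a^2$ if coordinate $j$ has exactly one jump and that jump is $-a$ for some
$a\in\cA$, and $Y_j:=0$ otherwise. Then $\E Y_j\ge\lambda|\cA|/2=2^{13}\eps^2$ and
$Y_j\le d^{2/3}$. By Chebyshev's inequality, $\sum_jY_j\ge2^{12}\eps^2d$ except with probability
$O(d^{-1/3}\eps^{-2})=o(1)$. If $Y_j=a^2$ then $u^1_j\le4-a\le-a/2$, so
$|(u^1)^-|\ge32\eps\sqrt d$.

It remains to show that $f(x)=u\cdot x$ has $\dist_1(f)\ge|u^-|/6$ for every $u$. Let
$X(x):=u^-\cdot(x-\frac12\one)$ and $\psi:=\operatorname{sign}X$. Then $\psi$ is monotone and has
mean zero. For any monotone integrable $f'$, Fact~\ref{fact:harris} gives
\[
\|f-f'\|_{L^1}\ge\E[(f'-f)\psi]\ge-\E[f\psi]=\E|X|.
\]
We have $\E X^2=|u^-|^2/12$ and $\E X^4\le3(\E X^2)^2$. By H\"older's inequality,
$\E|X|\ge(\E X^2)^{3/2}(\E X^4)^{-1/2}\ge|u^-|/6$ when $u^-\neq0$.
\end{proof}

\subsection{From bounded noise to Gaussian noise}

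An algorithm can tell $\xi$ from a Gaussian vector by reading a few coordinates, so we cannot simply
exchange the two. Instead we resample each coordinate the first time it receives a large
coefficient, consistently with the earlier answers. After that, all measurements of the original
noise have small coefficients, and Lindeberg's replacement method applies.

\begin{lemma}[Simulation]\label{lem:sim}
Let $A$ be a deterministic algorithm that makes $m$ exact linear measurements, where
$1\le m\le d^{1/50}$. There is a randomized algorithm $A'$, making a bounded number of exact linear
measurements, with the following properties.
\begin{enumerate}
\item[(i)] In every run, its measurement vectors span a space $\R^H\oplus W$, where $|H|\le b^2$,
$W\subseteq\R^{[d]\setminus H}$ and $\dim W\le m$. If $A$ is nonadaptive, these vectors are the same
in every run.
\item[(ii)] Uniformly over $s\in(b\Z)^d$ with $|s|\le\sqrt d$,
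\[
\Prob[A\text{ accepts }2\cdot\one+\xi+g/\ell+s]=\Prob[A'\text{ accepts }g+s]+o(1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $s$ as in (ii).

\emph{Step 1: normalization.} By Gram--Schmidt we may assume that the measurement vectors
$v_1,\dots,v_m$ of $A$ are orthonormal. Subtract the known terms $2v_t\cdot\one$. By
Fact~\ref{fact:gauss}, the answers are
\begin{equation}\label{eq:true}
y_t=v_t\cdot(\xi+s)+z_t/\ell,
\end{equation}
with fresh standard Gaussians $z_t$. In \eqref{eq:true}, replace each $v_t$ by a nearest point of a
fixed finite $d^{-2}$-net of the unit ball. Given $\xi$ and the past, this moves the mean of $y_t$ by
at most $2d^{-3/2}$. So the acceptance probability changes by $O(m\ell d^{-3/2})=o(1)$. From now on
we use only that the $v_t$ lie in this net.

\emph{Step 2: a simulator.} Let $\eta:=d^{-1/8}$, and let $H_t$ be the set of $j$ such that
$|v_{k,j}|>\eta$ for some $k\le t$. Then $|H_m|\le m/\eta^2\le b^2$. Partition $[d]$ into the blocks
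$I_t:=H_t\setminus H_{t-1}$ for $t\le m$, where $H_0=\emptyset$, and $I_{m+1}:=[d]\setminus H_m$.
Let $\zeta_{t,r}$, for $t\in[m]$ and $r\in[m+1]$, be independent centered Gaussians of variance
$\tau^2:=1/((m+1)\ell^2)$. For a hidden vector $X\in\R^d$, put
\[
o_{t,r}:=v_t^{I_r}\cdot X+\zeta_{t,r}\qquad(t<r).
\]
The simulator builds a sign vector $\xi'$ block by block. On receiving $v_t$, it does the following.
\begin{enumerate}
\item It observes $o_{k,t}$ for all $k<t$.
\item It draws the entries of $\xi'$ in $I_t$ from $\{\pm1\}^{I_t}$, with probabilities proportional
to
\[
\exp\Big(-\sum_{k<t}(o_{k,t}-v_k^{I_t}\cdot\xi')^2/(2\tau^2)\Big).
\]
\item It observes $O_t:=v_t^{[d]\setminus H_t}\cdot X+\sum_{r>t}\zeta_{t,r}$, which equals
$\sum_{r>t}o_{t,r}$.
\item It answers $y_t:=v_t\cdot s+O_t+\sum_{r\le t}(v_t^{I_r}\cdot\xi'+\zeta_{t,r})$.
\end{enumerate}
Let $G(X)$ be the probability that $A$ accepts when it interacts with this simulator.

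\emph{Step 3: the simulation is exact when $X=\xi$.} First let $\mathbf v=(v_1,\dots,v_m)$ be a
fixed sequence, so that the blocks are fixed. For $r\le m$, the block $\xi'^{I_r}$ is drawn from the
conditional law of $\xi^{I_r}$ given $(o_{k,r})_{k<r}$. Hence
$(\xi'^{I_r},(o_{k,r})_{k<r})$ has the same law as $(\xi^{I_r},(o_{k,r})_{k<r})$. In either version
these tuples are independent of each other, of $(o_{k,m+1})_k$, and of the $\zeta_{t,r}$ with
$r\le t$. So replacing $\xi'$ by $\xi$ does not change the joint law of the answers. After this
replacement $y_t=v_t\cdot(\xi+s)+\sum_r\zeta_{t,r}$, which agrees in law with \eqref{eq:true}.

Now let $S_{\mathbf v}\subseteq\R^m$ be the set of answer sequences on which $A$ asks $\mathbf v$ and
accepts. Both in \eqref{eq:true} and in the simulator, the $t$-th answer depends only on the oracle's
randomness and on $v_1,\dots,v_t$. Therefore $A$ asks $\mathbf v$ and accepts exactly when the
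oracle's answers to the fixed sequence $\mathbf v$ lie in $S_{\mathbf v}$. Summing over the finitely
many $\mathbf v$ shows that $\E G(\xi)$ is the acceptance probability under \eqref{eq:true}.

\emph{Step 4: $\E G(\xi)=\E G(g)+o(1)$.} The simulator accesses $X$ through at most $m^2$
observations. Their vectors have norm at most $1$ and entries at most $\eta$ in absolute value.
Their noises fall into independent groups, one for each $t$, consisting of
$\zeta_{t,t+1},\dots,\zeta_{t,m}$ and $\sum_{r>t}\zeta_{t,r}$. A combination of these with
coefficients $\alpha_{t+1},\dots,\alpha_m$ and $\alpha$ has variance
\[
\tau^2\Big(\alpha^2+\sum_{r=t+1}^m(\alpha_r+\alpha)^2\Big)
\ge\frac{\tau^2}{2m}\Big(\alpha^2+\sum_{r=t+1}^m\alpha_r^2\Big).
\]
So the covariance matrix of all the noises is at least $(2m\ell)^{-2}$ times the identity. We may
thus generate them as independent Gaussians of variance $(2m\ell)^{-2}$ plus an independent Gaussian
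vector, and regard the latter as internal randomness. After multiplying the observations by $2m\ell$,
we see that $G$ is the acceptance probability of a Gaussian experiment in which always
$\sum_jV_j\le4m^4\ell^2$ and $V_j\le4m^4\ell^2\eta^2$. In particular
$\sum_jV_j^{3/2}\le8m^6\ell^3\eta$.

Let $\tilde g_j:=g_j$ if $|g_j|\le\ell$, and otherwise let
$\tilde g_j:=\operatorname{sign}(g_j)\,\E[g_j^2\mid|g_j|>\ell]^{1/2}$. Then $\tilde g_j$ has mean $0$
and variance $1$, $|\tilde g_j|\le2\ell$, and $\tilde g=g$ with probability $1-o(1)$. Let $X^\theta$
have independent entries, each distributed as $\tilde g_j$ with probability $\theta$ and as $\xi_j$
otherwise. Taking $\tilde g$ and $\xi$ independent of $X^\theta$, we have
\[
\frac{d}{d\theta}\E G(X^\theta)=\sum_j\E\Big[G\big(X^\theta+(\tilde g_j-X^\theta_j)e_j\big)
-G\big(X^\theta+(\xi_j-X^\theta_j)e_j\big)\Big].
\]
Apply Lemma~\ref{lem:taylor} at $x=X^\theta$ with $\rho=4\ell$. The polynomial terms cancel, because
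$\tilde g_j$ and $\xi_j$ have the same first two moments. The derivative is therefore
$O(\ell^6m^6\eta)=O(\ell^6d^{-1/200})=o(1)$, which proves the claim.

\emph{Step 5: the algorithm $A'$.} On input $u=g+s$, the algorithm $A'$ runs $A$ against the
simulator with $X=g$, drawing all the $\zeta_{t,r}$ itself. On receiving $v_t$, it reads $u_j$ for
each $j\in I_t$ and rounds it to the nearest multiple of $b$. This recovers $s_j$ and $g_j$ unless
$\|g\|_\infty\ge b/2$, which has probability $o(1)$. It also measures
$v_t^{[d]\setminus H_t}\cdot u$. It can then compute each $o_{k,t}$, as well as
\[
v_t\cdot s+O_t=v_t^{H_t}\cdot s+v_t^{[d]\setminus H_t}\cdot u+\sum_{r>t}\zeta_{t,r}.
\]
The algorithm $A'$ does not depend on $s$. It satisfies (i) with $H=H_m$, and Steps 1--4 give (ii).
\end{proof}

\subsection{Adaptive testers}

Consider an $L^1$ tester that makes $m$ queries. Since $K\log K=O(d^{1/100}\ell^2)$, in proving either
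part of Theorem~\ref{thm:lower} we may assume that $m\le d^{1/50}$. By Lemma~\ref{lem:hard}, the
acceptance probabilities of the tester on $f^0$ and $f^1$ differ by at least $1/3-0.01-o(1)$. Fix its
random choices so that this still holds, and apply Lemma~\ref{lem:sim}. The events
$|s^\theta|>\sqrt d$ cost at most another $0.01+o(1)$. With
$F(s):=\Prob[A'\text{ accepts }g+s]$, we conclude that
\begin{equation}\label{eq:gap}
\E F(s^0)-\E F(s^1)\ge1/4 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for general testers]
Orthonormalize the measurements of $A'$, discarding those that lie in the span of earlier ones. By
Fact~\ref{fact:gauss}, $A'$ becomes a Gaussian experiment with hidden vector $s$. Its precision $V_j$
is the squared norm of the projection of $e_j$ onto $\R^H\oplus W$. Hence $\sum_{j\notin H}V_j\le m$,
and in every run
\begin{equation}\label{eq:budget}
\sum_j\min\{V_j,b^{-2}\}\le m+1 .
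\end{equation}

Differentiating in the Poisson rates gives
\begin{equation}\label{eq:interp}
\frac{d}{d\theta}\E F(s^\theta)=\sum_{j,a}\frac{\lambda}{a^2}\,
\E\big[3F(s^\theta+ae_j)+F(s^\theta-ae_j)-F(s^\theta+2ae_j)-3F(s^\theta)\big].
\end{equation}
The bracket is a third difference, so it vanishes on quadratic polynomials. By
Lemma~\ref{lem:taylor} with $\rho=2a$, its absolute value is at most
$C\,\E_{s^\theta}[\min\{1,a^2V_j\}^{3/2}]$. For every $V\ge0$,
\[
\sum_{a\in\cA}a^{-2}\min\{1,a^2V\}^{3/2}\le C\min\{V,b^{-2}\}.
\]
Indeed, the terms with $a^2V\le1$ and those with $a^2V>1$ form two geometric series whose terms are
at most $V$, and $\sum_aa^{-2}\le2b^{-2}$. By \eqref{eq:budget}, the derivative \eqref{eq:interp} is
at most $C\lambda(m+1)$ in absolute value. Together with \eqref{eq:gap}, this gives
$m=\Omega(1/\lambda)=\Omega(K)$.
\end{proof}

\subsection{Nonadaptive testers}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for nonadaptive testers]
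Let $\kappa:=\ln(1/\lambda)$, which tends to infinity with $d$. We assume that
$m\le\kappa/(500\lambda)$ and contradict \eqref{eq:gap}. This suffices, since
$\kappa/\lambda=\Theta(K\log K)$.

The set $H$ and the space $W$ are now fixed. With probability at least $1-6\lambda=1-o(1)$ there are
no jumps in $H$. Let $c_j$ be the projection of $e_j$ onto $W$, so that $\sum_jc_jc_j^\top$ is the
identity on $W$ and $\sum_j|c_j|^2\le m$. Apart from the coordinates in $H$, which are independent of
the rest, $A'$ sees only
\[
z+\sum_js_j^\theta c_j,
\]
where $z$ is standard Gaussian on $W$. It is enough to show that the laws of this vector for
$\theta=0$ and $\theta=1$ are within $0.2+o(1)$ in total variation.

Call a pair $(j,a)$ \emph{small} if $a|c_j|\le\kappa^{-2}$, \emph{large} if
$a|c_j|>\sqrt{\kappa/8}$, and \emph{medium} otherwise. The contributions of the three classes are
independent. For $r>0$, the expected number of jumps from pairs with $a|c_j|>r$ is
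\begin{equation}\label{eq:count}
\sum_j\sum_{a:\,a|c_j|>r}\frac{4\lambda}{a^2}\le\frac{6\lambda m}{r^2}.
\end{equation}

\emph{Large pairs.} By \eqref{eq:count}, deleting their jumps changes each of the two laws by at most
$48\lambda m/\kappa<0.1$.

\emph{Medium pairs.} Fix $\theta\in\{0,1\}$. The contribution $J$ of these pairs is the sum of the
points of a Poisson process on $W$. Let $\mu$ be its intensity. By \eqref{eq:count} its mass $|\mu|$
is at most $\kappa^5$, and it is supported on vectors of squared norm at most $\kappa/2$. Each $j$
belongs to $O(\log\kappa)$ medium pairs, and each of them adds $4\lambda c_jc_j^\top$ to
$\Gamma:=\int xx^\top d\mu(x)$. So the operator norm satisfies $\|\Gamma\|=O(\lambda\log\kappa)$.

We may assume $\mu\ne0$. Let $Y,Y'$ be independent with law $\mu/|\mu|$. Adding the points one at a
time shows that $\TV(z+J,z)\le|\mu|\,\TV(z+Y,z)$. The $\chi^2$ divergence of $z+Y$ from $z$ is
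$\E e^{Y\cdot Y'}-1$. Using $e^t-1\le t+t^2e^{|t|}$ and Cauchy--Schwarz, we obtain
\begin{align*}
\TV(z+J,z)^2&\le\iint(e^{x\cdot x'}-1)\,d\mu(x)\,d\mu(x')
\le\Big|\int x\,d\mu\Big|^2+e^{\kappa/2}\operatorname{tr}(\Gamma^2)\\
&\le\kappa^5\|\Gamma\|+\lambda^{-1/2}m\|\Gamma\|^2
=O(\kappa^6\lambda+\kappa^3\lambda^{1/2})=o(1).
\end{align*}
So deleting the medium jumps changes each law by $o(1)$.

\emph{Small pairs.} For a measurable set $E\subseteq W$, the function
$s\mapsto\Prob[z+\sum_js_jc_j\in E]$ is the acceptance probability of a Gaussian experiment with
$V_j=|c_j|^2$. Apply \eqref{eq:interp} and Lemma~\ref{lem:taylor} to it, with only the small pairs
present. The two remaining laws differ on $E$ by at most
\[
C\sum_j\sum_{a:\,a|c_j|\le\kappa^{-2}}\lambda a|c_j|^3\le C\lambda m\kappa^{-2}=o(1).
\]
Adding the three estimates gives the required bound $0.2+o(1)$.
\end{proof}

\section{Lower bounds from a hidden cell}\label{sec:cells}

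We now prove Theorem~\ref{thm:cells}. Let $r\ge1$ be the largest integer with
$2^{-r-21}r^{-3}\ge\eps^2$. Then $2^r=\Omega(K')$ and $r\le2\log_2(1/\eps)\le d/2$. Put $n:=d-r$, so
that $n\ge d/2\ge100$, and write points as $(x,y)\in[0,1]^r\times[0,1]^n$. Divide $[0,1]^r$ into
$2^r$ cubical \emph{cells} of side $1/2$, and let $c(x)$ be the cell containing $x$, with ties broken
arbitrarily.

Choose a smooth function $\psi:\R\to[0,1]$ with $|\psi'|\le10r$ that vanishes near $\frac12\Z$ and
equals $1$ at distance at least $1/(8r)$ from $\frac12\Z$. The function $\Psi(x):=\prod_j\psi(x_j)$
equals $1$ on a fraction at least $(1-\frac1{2r})^r\ge\frac12$ of each cell. Let
$\gamma:=1/(40r^{3/2})$. Given a vector $w_c\in\R^n$ for each cell $c$, define the smooth function
\[
f_w(x,y):=\frac{\one\cdot x}{4\sqrt r}+\gamma\,\frac{\one\cdot y}{\sqrt n}
+\gamma\,\Psi(x)\sin\big(w_{c(x)}\cdot(y-\tfrac12\one)\big).
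\]
Let $\cC:=[-1/\sqrt n,1/\sqrt n]^n$. Let $w^0$ have independent components, each uniform on
$\frac12\cC$. Obtain $w^1$ from $w^0$ by choosing a cell $c^*$ and an index $i\in[n]$ uniformly and
subtracting $e_i$ from $w^0_{c^*}$.

\begin{lemma}\label{lem:cells}
If every $w_c$ lies in $\cC$, then $f_w$ is monotone and $1$-Lipschitz. The function $f_{w^1}$ is
always $1$-Lipschitz and satisfies $\dist_2(f_{w^1})\ge\eps$.
\end{lemma}
\begin{proof}
In both cases $\partial_{x_j}f\in[0,1/(2\sqrt r)]$ and $|\nabla_yf|\le3\gamma$, so $f$ is
$1$-Lipschitz. If every $w_c$ lies in $\cC$, then also $\nabla_yf\succeq0$.

Now let $f=f_{w^1}$ and $a:=w^1_{c^*}$, so that $a_i\in[-1.05,-0.95]$. The sum
$\sum_{k\ne i}a_k(y_k-\frac12)$ has variance at most $1/48$, so it lies in $[-\frac13,\frac13]$ for
at least half of all $y$. Consider the lines in direction $y_i$ on which this holds, $c(x)=c^*$ and
$\Psi(x)=1$. They fill a set of measure at least $2^{-r}/4$. On them the argument of the sine lies in
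$[-1,1]$, so $\partial_{y_i}f\le\gamma(0.1-0.95/2)\le-\gamma/4$.

Let $f'$ be monotone, and let $\phi$ be the restriction of $f-f'$ to such a line. Then
$\phi(t)-\phi(1-t)\ge\gamma(1-2t)/4$ for $t\le1/2$, and so
\[
\int_0^1\phi^2\ge\frac12\int_0^{1/2}\frac{\gamma^2(1-2t)^2}{16}\,dt=\frac{\gamma^2}{192}.
\]
Hence $\dist_2(f)^2\ge2^{-r}\gamma^2/768\ge2^{-r-21}r^{-3}\ge\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
The answer to a query of either type at $(x,y)$ depends on $w$ only through at most two linear
measurements of $w_{c(x)}$. A run with $m$ queries on $f_{w^0}$ visits the cell $c^*$ with probability
at most $m2^{-r}$. If it does not, it coincides with the run on $f_{w^1}$. By Lemma~\ref{lem:cells},
$m\ge2^r/3=\Omega(K')$.

Now let the tester be nonadaptive and one-sided. By Fubini's theorem we can fix its random choices so
that it accepts $f_w$ for almost every $w\in\cC^{2^r}$ and rejects $f_{w^1}$ with probability at
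least $2/3$. Suppose that it makes $m_c$ queries in cell $c$. Its answers depend only on the
projections of the $w_c$ onto fixed subspaces $W_c\subseteq\R^n$ with $\dim W_c\le2m_c$.

Call $(c,i)$ \emph{exposed} if $e_i\notin\frac12\cC+W_c^\perp$. Condition on a value of $(c^*,i)$
that is not exposed. Then subtracting $e_i$ from $w^0_{c^*}$ gives the same answers as subtracting
some fixed vector of $\frac12\cC$. The latter produces a $w$ that is uniform on a box of positive
volume inside $\cC^{2^r}$, so the tester accepts almost surely. Hence at least $\frac23\cdot2^rn$
pairs are exposed.

If $(c,i)$ is exposed, separating $e_i$ from the closed convex set $\frac12\cC+W_c^\perp$ gives a
$\phi\in W_c$ with $\phi_i>\|\phi\|_1/(2\sqrt n)$. Let $(\phi^k)_k$ be a basis of
$(W_c,\|\cdot\|_1)$ as in Fact~\ref{fact:auerbach}. Then $\phi_i\le\|\phi\|_1\sum_k|\phi_i^k|$, so
$\sum_k|\phi^k_i|>1/(2\sqrt n)$. Since $\sum_i\sum_k|\phi_i^k|=\dim W_c\le2m_c$, at most
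$4\sqrt n\,m_c$ indices are exposed in cell $c$. Summing over the cells gives
$4\sqrt n\,m\ge\frac23\cdot2^rn$, that is, $m\ge2^r\sqrt n/6=\Omega(\sqrt d\,K')$.
\end{proof}

\section{The sharp directed Poincar\'e inequality}\label{sec:poincare}

We follow the gradient flow of the directed Dirichlet energy, as in \cite{Fer24}. The argument is
that of \cite{FF25} for the hypercube, applied to the grid $[n]^d$.

Let $D:\R^n\to\R^{n-1}$ be given by $(Du)_k=u_{k+1}-u_k$, and let $D_i$ denote $D$ acting on the
$i$-th index of an array. The matrix $DD^\top$ is tridiagonal with rows $(-1,2,-1)$, and its least
eigenvalue is $\mu_n:=4\sin^2(\pi/(2n))$. For $u\in\R^{[n]^d}$, put $w_i:=\min\{D_iu,0\}$ and
$\cE(u):=\frac12\sum_i|w_i|^2$.

\begin{lemma}\label{lem:grid}
For every $u\in\R^{[n]^d}$ there is a monotone $u^*$ with $|u-u^*|^2\le2\cE(u)/\mu_n$.
\end{lemma}
\begin{proof}
The gradient $\nabla\cE(u)=\sum_iD_i^\top w_i$ is a Lipschitz function of $u$. For $i\ne j$,
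\[
\langle D_i^\top w_i,D_j^\top w_j\rangle=\langle D_jw_i,D_iw_j\rangle\ge0.
\]
The inequality holds because $t\mapsto\min\{t,0\}$ is nondecreasing, so each entry of $D_jw_i$ and of
$D_iw_j$ is a nonnegative multiple of the corresponding entry of $D_iD_ju$. Therefore
\[
|\nabla\cE|^2\ge\sum_i|D_i^\top w_i|^2\ge2\mu_n\cE.
\]
Along the flow $\dot u=-\nabla\cE(u)$ it follows that $\cE\to0$ and that, while $\cE>0$,
\[
-\frac{d}{dt}\sqrt{2\cE}=\frac{|\nabla\cE|^2}{\sqrt{2\cE}}\ge\sqrt{\mu_n}\,|\dot u|.
\]
So the trajectory has length at most $\sqrt{2\cE(u)/\mu_n}$. Its limit $u^*$ has zero energy, and
hence is monotone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
Both sides of the inequality are continuous on $H^1$, so by density we may assume that
$f\in C^1([0,1]^d)$. Apply Lemma~\ref{lem:grid} to $u(k):=f(k/n)$, and view $u$ and $u^*$ as step
functions on cubes of side $1/n$. The first converges uniformly to $f$ as $n\to\infty$, and the
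second is monotone. Their squared $L^2$ distance is at most
\[
\frac{2n^{2-d}\,\cE(u)}{n^2\mu_n}.
\]
The numerator tends to $\E|\nabla^-f|^2$ by the uniform continuity of $\nabla f$, and the denominator
tends to $\pi^2$. This proves the inequality.

For $f(x)=\cos(\pi x_1)$ we have $\E|\nabla^-f|^2=\pi^2/2$. Every monotone $g\in L^2$ has
$\E[fg]\le0$ by Fact~\ref{fact:harris}, so $\E(f-g)^2\ge\E f^2=1/2$. Hence equality holds.
\end{proof}

\end{document}
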